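# Exact convergence rates and exact optimality of mirror descent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Laib, Hatanaka and Lestas bound the linear rate of mirror descent by linear matrix inequalities (LMIs), and obtain a weaker bound when constraints are present. We give the exact rate for their class in closed form and show that constraints do not change it. We then find the exact rate, for every constant stepsize, under relative smoothness and relative strong convexity alone. This gives the sharp stability threshold min{1/(L−m), 2/L}. Finally, we prove that on the relative class mirror descent with stepsize 1/L is exactly minimax optimal among deterministic first-order methods. In the convex case this closes the factor-two gap left by Dragomir, Taylor, d'Aspremont and Bolte.

## 1. Setting and previous results

We minimize $F=f+g$ on $\mathbb R^d$, where $f$ is convex and differentiable and $g$ is proper, closed and convex. Let $x_*$ be a minimizer and $F_*=F(x_*)$. Mirror descent with kernel $\phi$ and stepsize $\eta$ is

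$$x_{k+1}=\arg\min_x\Big\{\langle\nabla f(x_k),x\rangle+g(x)+\tfrac1\eta D_\phi(x,x_k)\Big\},\tag{MD}$$

where $D_\phi(x,y)=\phi(x)-\phi(y)-\langle\nabla\phi(y),x-y\rangle$. The projected method is the case where $g$ is the indicator of a closed convex set.

Write $u\preceq v$ if $v-u$ is convex. Let $S(\mu,M)$ be the set of functions $u$ with $\frac\mu2|\cdot|^2\preceq u\preceq\frac M2|\cdot|^2$. Call $u$ *regular* if it lies in some $S(\mu,M)$ with $0<\mu\le M<\infty$. We use two classes of pairs $(f,\phi)$ with $\phi$ regular, in any dimension:

- The **relative class** $\mathcal R(m,L)$ consists of the pairs with $m\phi\preceq f\preceq L\phi$.
- The **uniform class** $\mathcal U(m,L)\subset\mathcal R(m,L)$ consists of the pairs with $m\phi(\cdot+v)\preceq f\preceq L\phi(\cdot+v)$ for all $v$.

The class studied in [1] is $f\in S(\mu_f,L_f)$, $\phi\in S(\mu_\phi,L_\phi)$. It is contained in $\mathcal U(m,L)$ for

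$$m=\mu_f/L_\phi,\qquad L=L_f/\mu_\phi,\qquad \kappa:=L/m=\kappa_f\kappa_\phi,$$

where $\kappa_f=L_f/\mu_f$ and $\kappa_\phi=L_\phi/\mu_\phi$. The inclusion also holds when the four constants refer to a non-Euclidean norm.

As in [1], an instance converges with rate $\nu$ if $|x_k-x_*|\le C\nu^k|x_0-x_*|$ for some $C$. The *worst-case rate* of a class is the infimum of the rates valid for all its instances. For $\eta>2/L$ the method already diverges on quadratics, so we assume $0<\eta\le2/L$.

**Known results for the class of [1].**

- Sun, Fazlyab and Shahrampour [2] prove the squared rate $1-4\kappa_f/((1+\kappa_f)^2\kappa_\phi^2)$.
- Theorem 4 of [1] gives an LMI for $g=0$. In numerical examples its value matches $(\kappa-1)/(\kappa+1)$. This formula is proved there only for quadratics.
- Theorem 5 of [1] gives an LMI for the projected method. Its numerical value is larger, and improving it is left open.

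**Known results for the relative class.** Put $\gamma=1-m/L$. For $\eta=1/L$ and $g=0$, the analysis of Lu, Freund and Nesterov [3] gives

$$f(x_N)-f(x_*)\le\frac{L\,D_\phi(x_*,x_0)}{\gamma^{-1}+\dots+\gamma^{-N}},\qquad D_\phi(x_*,x_N)\le\gamma^ND_\phi(x_*,x_0).\tag{1}$$

Bauschke, Bolte and Teboulle [4] allow $\eta<(1+\alpha)/L$, where $\alpha$ is the symmetry coefficient of the kernel. This gives no range beyond $1/L$ that is valid for all kernels. The recent constant-stepsize linear rates in [5] also assume $\eta\le1/L$.

For $m=0$, Dragomir, Taylor, d'Aspremont and Bolte [6] prove the lower bound $(1-\varepsilon)LD_\phi(x_*,x_0)/(2N+1)$. It applies to linear-span methods whose calls to the kernel are also counted, and it is about half of (1). Aguirre and Ostrovskii [7] rule out acceleration for the entropy kernel. Accelerated methods such as [8, 9] need further assumptions.

## 2. New results

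**Theorem 1 (exact rate on the class of [1]).** Let $0<m\le L$, $(f,\phi)\in\mathcal U(m,L)$, and

$$\rho=\max\{|1-\eta m|,\ |1-\eta L|\}.$$

For every $g$,

$$F(x_{k+1})-F_*\le\rho^2\,(F(x_k)-F_*).$$

If $f$ is $\mu_f$-strongly convex and $\phi$ is $L_\phi$-smooth, then for $k\ge1$

$$|x_k-x_*|\le2\sqrt{L_\phi/(\eta\mu_f)}\;\rho^k\,|x_0-x_*|.$$

The rate $\rho$ is attained in the class of [1] for every choice of its four constants.

Thus the best constant stepsize for that class is $2/(L+m)$, and its exact rate is $(\kappa-1)/(\kappa+1)$, with or without constraints.

**Theorem 2 (exact rate on the relative class).** Let $0<m<L$ and

$$\sigma=\max\{1-\eta m,\ \ \eta(L-m),\ \ \eta L-1\}.$$

**(a)** If $\sigma<1$, then for every $(f,\phi)\in\mathcal R(m,L)$ and every $g$,

$$|x_k-x_*|\le\frac{\kappa_\phi}{\sqrt{1-\sigma}}\;\sigma^{k/2}\,|x_0-x_*|.$$

**(b)** Let $\nu\in(0,1]$ satisfy $\nu^2<\sigma$. There are a finite-dimensional pair in $\mathcal R(m,L)$ and a starting point such that, with $g=0$,

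$$|x_k-x_*|=\nu^k\quad\text{for all }k\ge0.$$

For $\nu=1$ this orbit is periodic.

Hence mirror descent converges linearly on all of $\mathcal R(m,L)$, with a common rate below one, exactly when

$$\eta<\min\{1/(L-m),\ 2/L\}.$$

In that range the worst-case rate is $\sqrt\sigma$, and the unique best stepsize is $1/L$.

Section 6.3 of [1] observes that quadratic pairs achieve the rate $(L-m)/(L+m)$ with their *relative* constants, and asks about general functions. By Theorem 1 this rate persists on $\mathcal U$. By Theorem 2 it fails on $\mathcal R$, where the stepsize $2/(L+m)$ can cycle as soon as $L>3m$.

For the last result take $g=0$. A *deterministic first-order method* knows $m$, $L$ and $x_0$. It adaptively queries the values and gradients of $f$, $\phi$ and the conjugate $\phi^*$ at arbitrary points, and outputs a point $\hat x$.

**Theorem 3 (exact optimality).** Let $0\le m<L$, $\gamma=1-m/L$, $N\ge1$ and $\varepsilon>0$. There is an $n$ with the following property. Take any $T$, any $d>n+T$, and any deterministic first-order method on $\mathbb R^d$ making at most $N$ queries to $f$ and at most $T$ queries in total. Then each of the inequalities

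$$f(\hat x)-f(x_*)\ge(1-\varepsilon)\frac{L\,D_\phi(x_*,x_0)}{\gamma^{-1}+\dots+\gamma^{-N}},\qquad D_\phi(x_*,\hat x)\ge(1-\varepsilon)\gamma^ND_\phi(x_*,x_0)$$

holds for some pair in $\mathcal R(m,L)$ with a unique minimizer $x_*\ne x_0$.

So both bounds in (1) are the exact minimax values in high dimension, including their constants. For $m=0$ the minimax objective error is exactly $LD_\phi(x_*,x_0)/N$. Momentum, stepsize schedules and additional kernel queries cannot improve it.

## 3. Proof of Theorem 1

We show that each mirror step is exactly a proximal gradient step in a suitable Euclidean metric. The metric changes from step to step, but the objective gap does not depend on it. We use the following result.

> **Theorem (Taylor, Hendrickx and Glineur [10]).** In a Euclidean space, let $f\in S(m,L)$ with $0<m\le L$, let $g$ be proper, closed and convex, and let $0<\eta\le2/L$. Then $x_+=\operatorname{prox}_{\eta g}(x-\eta\nabla f(x))$ satisfies $|x_+-x_*|\le\rho|x-x_*|$ and $F(x_+)-F_*\le\rho^2(F(x)-F_*)$.

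Fix $k$. We claim that there is a symmetric positive definite matrix $H\le L_\phi I$ such that, with $|x|_H^2=\langle Hx,x\rangle$,

$$\nabla\phi(x_{k+1})-\nabla\phi(x_k)=H(x_{k+1}-x_k),\qquad \tfrac m2|\cdot|_H^2\preceq f\preceq\tfrac L2|\cdot|_H^2.\tag{2}$$

Let $f_\epsilon,\phi_\epsilon$ be the convolutions of $f,\phi$ with a standard mollifier. Convolution preserves convexity and commutes with translations. Therefore

$$m\nabla^2\phi_\epsilon(y)\le\nabla^2f_\epsilon(x)\le L\nabla^2\phi_\epsilon(y)\quad\text{for all }x,y.$$

Averaging over $y$ in the segment $[x_k,x_{k+1}]$ shows that (2) holds for $f_\epsilon,\phi_\epsilon$ with

$$H_\epsilon=\int_0^1\nabla^2\phi_\epsilon\big(x_k+t(x_{k+1}-x_k)\big)\,dt.$$

We have $\mu_\phi I\le H_\epsilon\le L_\phi I$. A subsequential limit as $\epsilon\to0$ proves the claim.

By (2), the optimality condition for (MD) reads

$$0\in H(x_{k+1}-x_k)+\eta\nabla f(x_k)+\eta\,\partial g(x_{k+1}).$$

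This is the proximal gradient step for the norm $|\cdot|_H$, in which $f\in S(m,L)$. The quoted theorem gives the first assertion.

For the distance bound, take the matrix $H$ of the step $k=0$. The vector

$$\xi=\nabla f(x_1)-\nabla f(x_0)-H(x_1-x_0)/\eta$$

lies in $\partial F(x_1)$. By (2), $|\xi|_{H^{-1}}\le(\rho/\eta)|x_1-x_0|_H$. Since $|x_1-x_*|_H\le\rho|x_0-x_*|_H$ and $\rho\le1$,

$$F(x_1)-F_*\le\langle\xi,x_1-x_*\rangle\le\frac{\rho^2(1+\rho)}\eta|x_0-x_*|_H^2\le\frac{2L_\phi}\eta\rho^2|x_0-x_*|^2.$$

Combine this with $\frac{\mu_f}2|x_k-x_*|^2\le F(x_k)-F_*\le\rho^{2k-2}(F(x_1)-F_*)$.

For tightness, take $d=1$ and $g=0$. The pair $(\frac{\mu_f}2x^2,\frac{L_\phi}2x^2)$ gives $x_{k+1}=(1-\eta m)x_k$. The pair $(\frac{L_f}2x^2,\frac{\mu_\phi}2x^2)$ gives $x_{k+1}=(1-\eta L)x_k$. ∎

## 4. Proof of Theorem 2(a)

We use a Lyapunov function with geometrically fading memory, in the spirit of Zames–Falb multipliers [12].

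**Normalization.** Translate so that $x_*=0$. Subtract from $\phi$ its tangent at $0$, move the linear function $\langle\nabla f(0),\cdot\rangle$ from $f$ to $g$, and adjust constants. The iteration is unchanged. Now $\phi$, $f$ and $g$ are nonnegative and vanish at $0$.

Put

$$p=(1-\eta m)_+,\qquad q=(\eta L-1)_+,\qquad\Phi=\phi+\eta g,\qquad\psi=\phi-\eta f.$$

Then $\sigma=p+q>0$ and $-q\phi\preceq\psi\preceq p\phi$. We use the convention $p^0=1$.

**Splitting.** On $\operatorname{dom}g$ define

$$A=\frac{(p\phi-\psi)+p\eta g}\sigma,\qquad B=\frac{(q\phi+\psi)+q\eta g}\sigma.$$

Both functions are convex, nonnegative and zero at $0$, and $A+B=\Phi$.

Let $z_{k+1}=\nabla\psi(x_k)$. For $k\ge1$, the optimality condition for (MD) gives $z_k\in\nabla\phi(x_k)+\eta\,\partial g(x_k)$. Hence

$$a_k=\frac{pz_k-z_{k+1}}\sigma,\qquad b_k=\frac{qz_k+z_{k+1}}\sigma$$

are subgradients at $x_k$ of $A$ and $B$ respectively. Set $\alpha_k=\langle a_k,x_k\rangle-A(x_k)$ and $\beta_k=\langle b_k,x_k\rangle-B(x_k)$. For $x\in\operatorname{dom}g$,

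$$\langle a_k,x\rangle\le\alpha_k+A(x),\qquad\langle b_k,x\rangle\le\beta_k+B(x).\tag{3}$$

Taking $x=0$ shows $\alpha_k,\beta_k\ge0$. Convexity of $g$ gives

$$\Delta_k:=\alpha_k+\beta_k=\langle z_k,x_k\rangle-\Phi(x_k)\ge D_\phi(0,x_k).$$

**The recursion.** We have $z_{k+1}=\sigma b_k-qz_k$ and $z_{j+1}=pz_j-\sigma a_j$. Unrolling the second identity inside the first gives

$$z_{k+1}=\sigma b_k+\sigma q\sum_{j=1}^{k-1}p^{k-1-j}a_j-qp^{k-1}z_1.$$

Let $W_k=\sum_{j=1}^{k-1}p^{k-1-j}\alpha_j$, so that $W_1=0$ and $W_{k+1}=pW_k+\alpha_k$. Take the inner product of the last display with $x=x_{k+1}$. Using (3), $A\ge0$ and $q\sum_{i\ge0}p^i=q/(1-p)\le1$, we get

$$\Delta_{k+1}+\Phi(x)\le\sigma\beta_k+\sigma qW_k+\sigma\Phi(x)-qp^{k-1}\langle z_1,x\rangle.$$

Since $\Phi\ge\phi\ge p^{k-1}\phi$,

$$\Delta_{k+1}\le\sigma\beta_k+\sigma qW_k+p^{k-1}\big[-q\langle z_1,x\rangle-(1-\sigma)\phi(x)\big].\tag{4}$$

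Because $\phi(x)\ge\frac{\mu_\phi}2|x|^2$, the bracket is at most $qc$, where

$$c=\frac{q|z_1|^2}{2(1-\sigma)\mu_\phi}.$$

Define $V_k=\Delta_k+\sigma W_k+cp^{k-1}$. Then

$$V_{k+1}\le\sigma\beta_k+\sigma qW_k+qcp^{k-1}+\sigma(pW_k+\alpha_k)+cp^k=\sigma V_k.$$

Finally, $\Delta_1\le|z_1|^2/(2\mu_\phi)$ and $|z_1|=|\nabla\psi(x_0)|\le L_\phi\sigma|x_0|$. So for $k\ge1$,

$$\frac{\mu_\phi}2|x_k|^2\le V_k\le\sigma^{k-1}V_1\le\frac{\sigma^{k+1}L_\phi^2|x_0|^2}{2(1-\sigma)\mu_\phi}.\qquad∎$$

**Remark.** Regularity of the kernel only served to bound constants. Suppose instead that $\phi$ is Legendre with $\phi^*$ finite everywhere, $g=0$, and $x_*\in\operatorname{int}\operatorname{dom}\phi$. The bracket in (4) is then at most $(1-\sigma)\phi^*(-qz_1/(1-\sigma))$. The same proof gives $D_\phi(x_*,x_k)=O(\sigma^k)$. This covers stepsizes beyond $1/L$ for the Shannon entropy, whose symmetry coefficient is zero.

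## 5. Proof of Theorem 2(b)

We prescribe an orbit that shrinks by the factor $\nu$ while cycling through the coordinate axes, and then interpolate functions through it. Splitting a relatively smooth pair into two convex functions is used in [6]. Interpolation of symmetric cycles is used for the heavy-ball method in [13].

The first lemma is a variant of known interpolation theorems [11, 14].

**Lemma 4.** Let $(x_i,a_i,A_i)_{i\in I}$ be a possibly infinite family in $\mathbb R^d\times\mathbb R^d\times\mathbb R$. Suppose that for some $c\in(0,1]$ and all $i,j$,

$$G_{ij}:=A_i-A_j-\langle a_j,x_i-x_j\rangle\ge c\big(|x_i-x_j|^2+|a_i-a_j|^2\big).$$

Then some regular function $A$ satisfies $\nabla A(x_i)=a_i$ for all $i$.

*Proof.* Put $\tilde a_i=a_i-cx_i$ and $\tilde A_i=A_i-\frac c2|x_i|^2$. The gaps of the new data are

$$G_{ij}-\tfrac c2|x_i-x_j|^2\ge\tfrac c4|\tilde a_i-\tilde a_j|^2.$$

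Define

$$K(a)=\sup_j\big\{\langle a,x_j\rangle-\tilde A_j+\tfrac c4|a-\tilde a_j|^2\big\}.$$

At $a=\tilde a_i$ the supremum is attained by $j=i$. So $K$ is proper, closed and strongly convex, and $x_i\in\partial K(\tilde a_i)$. Its conjugate $K^*$ is therefore convex with Lipschitz gradient, and $\nabla K^*(x_i)=\tilde a_i$. Take $A=K^*+\frac c2|\cdot|^2$. ∎

Put $P=1-\eta m<1$, $Q=\eta L-1\le1$ and $r=\nu^2$. Then $P+Q>0$, $r\le1$ and $r<\sigma$. For a real sequence $(y_j)_{j\in\mathbb Z}$ and $\theta\in(0,1)$, write

$$u_j=Py_j-y_{j+1},\qquad w_j=Qy_j+y_{j+1},\qquad h_j=1-\theta+\theta r^j.$$

**Lemma 5.** There are $\theta\in(0,1)$ and a finitely supported sequence $y$ such that

$$u_0,w_0>0,\qquad u_j<u_0h_j,\qquad w_j<w_0h_j\quad(j\ne0).\tag{5}$$

*Proof.* We first find $s>r$ and a sequence, not finitely supported, with

$$u_0,w_0>0,\qquad u_j\le u_0s^j,\qquad w_j\le w_0s^j,\qquad|y_j|\le s^j\quad(j\in\mathbb Z).\tag{6}$$

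*Case 1: $P\le0$ or $Q\le0$.* Here $\sigma=\max\{|P|,|Q|\}\le1$. Choose $\lambda\in(-Q,P)$ with $r<s:=|\lambda|<1$, and let $y_j=\lambda^j$. Then $u_j=(P-\lambda)\lambda^j$ and $w_j=(Q+\lambda)\lambda^j$, so (6) holds.

*Case 2: $P,Q>0$.* Let $s=P+Q=\sigma$. The following sequence satisfies (6).

| | $j\le-2$ | $j=-1$ | $j=0$ | $j\ge1$ |
|---|---|---|---|---|
| $y_j$ | $-Ps^j$ | $-P/s$ | $Q$ | $0$ |
| $u_j$ | $PQs^j$ | $-P^2/s-Q$ | $PQ$ | $0$ |
| $w_j$ | $-P(Q+s)s^j$ | $Q^2/s$ | $Q^2$ | $0$ |

Next we choose $\theta$ so that (5) holds and $y_j/h_j\to0$ as $|j|\to\infty$.

- If $s<1$, define $\theta$ by $s=r^\theta$. The strict weighted AM–GM inequality gives $s^j<h_j$ for $j\ne0$. Also $s^j/h_j\to0$ in both directions.
- If $s\ge1$, we are in Case 2, and only $j<0$ needs checking. Take $\theta=1/2$. Then $s^j\le1\le h_j$, and one of these inequalities is strict because $r<s$. Also $s^j/h_j\le2(s/r)^j\to0$ as $j\to-\infty$.

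Finally, replace $y_j$ by $0$ for $|j|>n$. The values $u_j,w_j$ are unchanged for $-n\le j<n$, and they vanish for $j>n$ and for $j<-n-1$. At $j=n$ and $j=-n-1$ they are $o(h_j)$ as $n\to\infty$. So (5) persists for large $n$. ∎

**The orbit.** Take $y$ from Lemma 5, supported in $[-n,n]$. Let $d>2n+2$ be large, and index the standard basis $e_k$ of $\mathbb R^d$ modulo $d$. For $k\ge0$ define

$$x_k=\nu^ke_k,\qquad z_k=\nu^k\sum_ty_t\nu^{-t}e_{k-t},$$

$$a_k=Pz_k-z_{k+1}=\nu^k\sum_tu_t\nu^{-t}e_{k-t},\qquad b_k=Qz_k+z_{k+1}=\nu^k\sum_tw_t\nu^{-t}e_{k-t}.$$

Put $A_k=(1-\theta)u_0r^k$. Add an index $*$ with $x_*=a_*=b_*=0$ and $A_*=0$. If $\nu=1$ the data are periodic, and we identify indices modulo $d$.

We check the hypothesis of Lemma 4. If $|j-i|\le d/2$, then $\langle a_j,x_i\rangle=r^iu_{j-i}$, because $u$ is supported in $[-n-1,n]$. In particular $\langle a_j,x_j\rangle=u_0r^j$. So for all $i,j\ge0$,

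$$G_{ij}=u_0\big[(1-\theta)r^i+\theta r^j\big]-\langle a_j,x_i\rangle.\tag{7}$$

There are three kinds of pairs.

1. For $0<|j-i|\le d/2$, we get $G_{ij}=r^i(u_0h_{j-i}-u_{j-i})$. Only finitely many differences $j-i$ occur, so (5) gives $G_{ij}\ge c_1(r^i+r^j)$ for some $c_1>0$. When $\nu=1$ this covers all distinct residues.
2. For $\nu<1$ and $|j-i|>d/2$, we have $|\langle a_j,x_i\rangle|\le M\nu^{i+j}\le M\nu^{d/2}(r^i+r^j)$. Here $M=\sum_t|u_t|\nu^{-t}$ does not depend on $d$. For large $d$, (7) gives $G_{ij}\ge c_2(r^i+r^j)$ with $c_2>0$.
3. For the index $*$, we have $G_{i*}=(1-\theta)u_0r^i$ and $G_{*j}=\theta u_0r^j$.

Since $|x_k|^2+|a_k|^2$ is a constant multiple of $r^k$, Lemma 4 applies. It gives a regular $A$ with $\nabla A(x_k)=a_k$ and $\nabla A(0)=0$. The same argument with $w$ in place of $u$ gives a regular $B$ with $\nabla B(x_k)=b_k$ and $\nabla B(0)=0$.

Set $\phi=A+B$ and $f=LA+mB$. Then $f-m\phi=(L-m)A$ and $L\phi-f=(L-m)B$. So $(f,\phi)\in\mathcal R(m,L)$, and $f$ is minimized at $0$. Moreover,

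$$\nabla\phi(x_k)-\eta\nabla f(x_k)=Pb_k-Qa_k=(P+Q)z_{k+1}=\nabla\phi(x_{k+1}).$$

Thus $(x_k)$ is an orbit of (MD), and $|x_k|=\nu^k$. ∎

## 6. Proof of Theorem 3

We may take $x_0=0$. We may also assume $m>0$, because $\mathcal R(m,L)\subset\mathcal R(0,L)$ and both bounds are continuous at $m=0$.

Fix $n>N$. Let $E_k=\operatorname{span}(e_1,\dots,e_k)\subset\mathbb R^n$, with $E_0=\{0\}$, and let $\Pi_k$ be the orthogonal projection onto $E_k$. We construct a pair such that, for $0\le k<n$,

$$\nabla f(E_k)\subset E_{k+1},\qquad\nabla\phi(E_k)\subset E_k,\qquad\nabla\phi^*(E_k)\subset E_k.\tag{8}$$

As in [6], we start from a maximum of affine functions and smooth it. The new ingredient is a correction that prevents kernel queries from revealing any coordinate.

**Step 1: a nonsmooth model.** Write $S_j=x^{(1)}+\dots+x^{(j)}$ for the partial sums of the coordinates, with $S_0=0$. Define

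$$\ell_j(x)=\gamma S_{j-1}-S_j,\qquad A_0=\max\{-1,\ell_1,\dots,\ell_n\},$$

$$\phi_0=A_0+\|\cdot\|_1,\qquad f_0=LA_0+m\|\cdot\|_1.$$

Given $x$, let $t=-A_0(x)\le1$. Then $S_j\ge t+\gamma S_{j-1}$ for every $j$, so $(1-\gamma)S_n\ge t(1-\gamma^n)$. Hence

$$f_0(x)/L\ge-t+(1-\gamma)S_n\ge-t\gamma^n\ge-\gamma^n.$$

Equality holds exactly at $\bar x=(1,\gamma,\dots,\gamma^{n-1})$, which is therefore the unique minimizer. Direct evaluation gives

$$f_0(\bar x)=-L\gamma^n,\qquad\phi_0(0)=0,\qquad\phi_0(\bar x)=\sum_{j=1}^{n-1}\gamma^j,\qquad\phi_0(\Pi_N\bar x)=\sum_{j=1}^N\gamma^j.\tag{9}$$

On $E_{n-1}$ we have $A_0\ge\ell_n=-(1-\gamma)S_{n-1}$, and so $f_0\ge0$ there.

**Step 2: smoothing.** Let $\tau>0$, and let $\omega$ be a smooth probability density supported in $\{\|v\|_1\le\tau\}$. Put

$$A=\omega*\max\{-1,\ \ell_1-4\tau,\ \ell_2-8\tau,\ \dots,\ \ell_n-4n\tau\}.$$

Each $\ell_j$ is 1-Lipschitz for $\|\cdot\|_1$. So $A$ is smooth and convex, its derivatives of each positive order are bounded, $|\partial_jA|\le1$, and $|A-A_0|\le(4n+1)\tau$.

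At a point $x\in E_k$, the values $\ell_{k+1}(x),\dots,\ell_n(x)$ coincide. Within $\|\cdot\|_1$-distance $2\tau$ of $x$, the pieces with $j\ge k+2$ can therefore be dropped from the maximum. Hence

$$\partial_jA(x)=0\qquad(x\in E_k,\ j\ge k+2).\tag{10}$$

Define $c_j(x)=-(\partial_jA)(\Pi_{j-1}x)\in[-1,1]$. This function depends only on the first $j-1$ coordinates. Choose $\delta\in(0,\tau]$ with $\delta\sum_j\sup_x\|\nabla^2c_j(x)\|\le\tau$. Let

$$\chi(t)=\max_{|s|\le1}\big(st-\tfrac\delta2s^2\big)$$

be the Huber function, so that $\chi'(t)=t/\delta$ for $|t|\le\delta$. Put

$$B(x)=\tau|x|^2+\sum_{j=1}^n\chi\big(x^{(j)}+\delta c_j(x)\big).$$

By the formula for $\chi$, the function $B$ is a maximum over $s\in[-1,1]^n$ of functions with Hessian

$$2\tau I+\delta\sum_js_j\nabla^2c_j\ge\tau I.$$

So $B$ is strongly convex. Its gradient is Lipschitz, because $\chi'$ and the $\nabla c_j$ are bounded and Lipschitz. Also $\big|B(x)-\tau|x|^2-\|x\|_1\big|\le2n\tau$.

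Set $\phi=A+B$ and $f=LA+mB$. Then $\phi$ is regular and $(f,\phi)\in\mathcal R(m,L)$.

**Step 3: proof of (8).** Let $x\in E_k$ and write $s_j=\chi'(x^{(j)}+\delta c_j(x))$. For $j>k$ we have $x^{(j)}=0$ and $\Pi_{j-1}x=x$. Hence $s_j=c_j(x)=-\partial_jA(x)$, and by (10) this vanishes for $j\ge k+2$. So for $i>k$,

$$\partial_iB(x)=2\tau x^{(i)}+s_i+\delta\sum_{j>i}s_j\,\partial_ic_j(x)=-\partial_iA(x).$$

This gives $\nabla\phi(x)\in E_k$. Together with (10), it also gives $\nabla f(x)\in E_{k+1}$.

For $z\in E_k$, let $x$ minimize $\phi-\langle z,\cdot\rangle$ over $E_k$. Then $\nabla\phi(x)-z$ lies in both $E_k$ and $E_k^\perp$, so it is zero. Thus $\nabla\phi^*(z)=x\in E_k$.

**Step 4: the error on $E_N$.** As $\tau\to0$, we have $f\to f_0$ and $\phi\to\phi_0$ locally uniformly. Moreover $f\ge f_0-O(\tau)$ uniformly on $\mathbb R^n$. By convexity and the uniqueness of $\bar x$, the minimizer $x_*$ of $f$ tends to $\bar x$. By (8), $\nabla\phi(0)=0$, so $D_\phi(x_*,0)\to\phi_0(\bar x)>0$.

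For the objective gap, take $n=N+1$. Since $f_0\ge0$ on $E_N$, (9) gives

$$\liminf_{\tau\to0}\ \inf_{x\in E_N}\frac{f(x)-f(x_*)}{D_\phi(x_*,0)}\ge\frac{L\gamma^{N+1}}{\gamma+\dots+\gamma^N}=\frac L{\gamma^{-1}+\dots+\gamma^{-N}}.$$

For the distance, let $x\in E_N$. Since $\nabla\phi(x)\in E_N$, convexity gives

$$D_\phi(x_*,x)=\phi(x_*)-\phi(x)-\langle\nabla\phi(x),\Pi_Nx_*-x\rangle\ge\phi(x_*)-\phi(\Pi_Nx_*).$$

By (9),

$$\liminf_{\tau\to0}\ \inf_{x\in E_N}\frac{D_\phi(x_*,x)}{D_\phi(x_*,0)}\ge\frac{\gamma^{N+1}+\dots+\gamma^{n-1}}{\gamma+\dots+\gamma^{n-1}}.$$

The right side tends to $\gamma^N$ as $n\to\infty$.

So for each inequality of the theorem there are $n$ and $\tau$ such that it holds for all $\hat x\in E_N$. The larger of the two values of $n$ serves in the statement. By (8), this already proves the result for linear-span methods, with no limit on kernel queries.

**Step 5: arbitrary deterministic methods.** We use the classical resisting rotation [15]. For a $d\times n$ matrix $U$ with orthonormal columns $U_1,\dots,U_n$, write $x^\perp=x-UU^Tx$ and set

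$$f_U(x)=f(U^Tx)+\tfrac L2|x^\perp|^2,\qquad\phi_U(x)=\phi(U^Tx)+\tfrac12|x^\perp|^2.$$

This pair lies in $\mathcal R(m,L)$, its minimizer is $Ux_*$, and $\phi_U^*(z)=\phi^*(U^Tz)+\frac12|z^\perp|^2$.

Suppose a query point is orthogonal to $U_{k+1},\dots,U_n$. By (8), the answers for $\phi_U$ and $\phi_U^*$ depend only on $U_1,\dots,U_k$. The answer for $f_U$ depends only on $U_1,\dots,U_{k+1}$.

We can therefore choose the columns while the method runs. At its $j$-th query to $f$, choose $U_j$ orthogonal to the earlier columns and to all query points so far, including the current one. When the method stops, choose the remaining columns orthogonal also to all queries and to $\hat x$. This is possible because $d>n+T$.

All answers are consistent with the final pair, and $U^T\hat x\in E_N$. Finally,

$$f_U(\hat x)\ge f(U^T\hat x),\qquad D_{\phi_U}(Ux_*,\hat x)\ge D_\phi(x_*,U^T\hat x),\qquad D_{\phi_U}(Ux_*,0)=D_\phi(x_*,0).$$

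Step 4 completes the proof. ∎

## 7. Scope

The hard instances in Theorems 2 and 3 are strongly convex with Lipschitz gradients, as in [1], but need not be twice differentiable. We give no uniform bound on their kernel condition numbers. The exact rate on $\mathcal R(m,L)$ for a prescribed $\kappa_\phi$, or in a prescribed dimension, is not determined here. Theorem 3 concerns deterministic methods with oracle access to the kernel, and does not exclude acceleration for a particular known kernel.
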